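\documentclass[10pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemme}{Lemma}[section]
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Av}{\operatorname{Av}}
\newcommand{\soft}{\operatorname{soft}}
\newcommand{\clip}{\operatorname{clip}}
\newcommand{\hO}{\widehat\Omega}
\newcommand{\hV}{\widehat V}
\newcommand{\bw}{\mathbf w}
\newcommand{\bz}{\mathbf z}
\newcommand{\bs}{\mathbf s}
\newcommand{\bt}{\mathbf t}
\newcommand{\cP}{\mathcal P}
\newcommand{\cC}{\mathcal C}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}
\title{Eigenvalues, eigenvectors and edges of the graphical lasso\\ in large dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
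Let $S$ be the sample covariance matrix of $p$ observations of $N$ variables, with $p/N\to\gamma\in(0,\infty)$. The formula of Ledoit and P\'ech\'e describes exactly the estimators that keep the eigenvectors of $S$. We obtain the corresponding theory for the graphical lasso, which changes them. The population covariance matrix is a continuous function of a Wigner matrix $W$; this covers uniformly distributed eigenvectors as well as random graphical models with a fixed edge density. We prove that the graphical lasso is asymptotically an explicit function of $S-\alpha W-\kappa Z$, where $Z$ behaves like an independent Gaussian matrix, and that its entries are soft-thresholded Gaussian observations of those of $W$. The parameters are the unique solution of seven scalar equations. This gives the limiting spectrum, eigenvector overlaps, loss and false discovery proportion at every penalty level, and bias corrections that can be computed from the data.
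\end{abstract}

\section{Introduction and Overview of the Main Results}
\subsection{Model and results}

Let $S=p^{-1}\Sigma^{1/2}XX^*\Sigma^{1/2}$ be an $N\times N$ sample covariance matrix. We work under the following assumptions, in which the laws and the function $\sigma$ do not depend on $N$.
\begin{itemize}
\item[$(H_1)$] The $N\times p$ matrix $X$ has real i.i.d.\ entries of mean $0$, variance $1$ and finite fourth moment.
\item[$(H_2)$] $W$ is a symmetric $N\times N$ matrix, independent of $X$, with independent entries on and above the diagonal. For $i<j$, $\sqrt N\,W_{ij}$ has a symmetric law $\mu$ of variance $1$ and finite fourth moment. The diagonal entries are $\mathcal N(0,2/N)$.
\item[$(H_3)$] $p/N\to\gamma\in(0,\infty)$.
\item[$(H_4)$] $\Sigma=\sigma(W)$, where $\sigma:\R\to[h_1,h_2]$ is continuous and $0<h_1\le h_2<\infty$.
\end{itemize}
The limiting spectral distribution $H$ of $\Sigma$ is the image under $\sigma$ of the semicircle law $\rho$ on $[-2,2]$. Besides $\Sigma=I$, there are two main examples. If $\mu$ is Gaussian, the population eigenvectors are Haar distributed, and $H$ can be any law whose support is a compact interval of $(0,\infty)$. If $1/\sigma(t)=1+st$ near $[-2,2]$, with $0<s<1/2$, then $\Sigma^{-1}=I+sW$ with probability tending to one. The graph of $\Sigma^{-1}$ is then an Erd\H os--R\'enyi graph of density $1-\mu(\{0\})$. We call this the \emph{graphical model}.

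We write $\tr=N^{-1}\operatorname{Tr}$, $\ip AB=\tr AB^*$, $\|A\|_q=(\tr|A|^q)^{1/q}$, and $\|A\|$ for the operator norm. The array of rescaled off-diagonal entries is $[A]=(\sqrt N A_{ij})_{i\ne j}$. Operations on arrays are entrywise, $\Av$ stands for $N^{-2}\sum_{i\neq j}$, and $|A|_\ell=\Av|[A]|$. Limits of random quantities are in probability.

Fix $\lambda>0$. The \emph{graphical lasso} \cite{YL,BEA,FHT} estimates $\Sigma^{-1}$ by
\begin{equation}\label{eq:glasso}
\hO=\operatorname*{argmin}_{B\succ0}L(B),\qquad L(B)=\ip SB-\tr\log B+\lambda|B|_\ell .
\end{equation}
In the usual normalization the penalty is $\lambda/\sqrt N$, which is the order of the sampling error in one entry of $S$. The minimizer exists with probability tending to one (Lemma \ref{lem:RE}) and is unique. The matrix $\hV=\hO^{-1}-S$ has zero diagonal and satisfies
\begin{equation}\label{eq:KKT}
|[\hV]|\le\lambda,\qquad [\hV][\hO]=\lambda|[\hO]|,\qquad\text{so that}\quad \ip S\hO+\lambda|\hO|_\ell=1 .
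\end{equation}

\paragraph{}
We first recall what is known. For estimators that are functions of $S$, the starting point is the following result, which holds for general population matrices and entries with twelve moments.

\begin{theo}[\cite{LP}]\label{th:LP}
For continuous $g$ and $z\in\C^+$,
$$\tr\big[g(\Sigma)(S-z)^{-1}\big]\longrightarrow\int\frac{g(\tau)\,dH(\tau)}{\tau/(1+\gamma^{-1}\Theta(z))-z},$$
where $\Theta(z)$ is the limit for $g(\tau)=\tau$.
\end{theo}

Ledoit and P\'ech\'e deduced the best correction of the sample eigenvalues, and Ledoit and Wolf \cite{LW} turned it into an estimator. Under regularity conditions, the theory now reaches individual eigenvectors \cite{DLY,LinPan}. It does not apply to estimators that use the coordinate system to alter the eigenvectors.

The theory of the graphical lasso is of a different kind. It gives error bounds \cite{RBLZ}, support recovery \cite{RWRY} and confidence intervals \cite{JG} for graphs whose degrees are much smaller than $p$. These results determine no limit when degrees, dimension and sample size are comparable. For the lasso in linear regression, that regime was solved by Bayati and Montanari \cite{BM}; see also \cite{TOH}. Their methods rely on a random design acting on the unknown vector. Here the unknown has about $N^2/2$ coordinates, there are only $Np$ observations, and the coordinates interact through a determinant. To our knowledge the limit of \eqref{eq:glasso} has not been found before, even for $\Sigma=I$.

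The closest results in random matrix theory concern a single entrywise operation. It acts on the spectrum like a linear map plus independent Gaussian noise, both for Gram matrices \cite{CS,DM} and for orthogonally invariant matrices \cite{SW}. In \eqref{eq:KKT}, an entrywise relation and a spectral relation must be solved simultaneously.

\paragraph{}
Our answer involves one model for the spectrum and one for the entries. Take $d,r,\alpha\in\R$ and $x,y,b,b'>0$, and put
$$\kappa=(b+b')x,\qquad\kappa'=(b+b')y,\qquad\alpha'=(b+b')r-\alpha,\qquad\beta=\frac{b'}{b+b'}.$$
For the spectrum, consider the equation
\begin{equation}\label{eq:theta}
\Theta^g(z)=\int\frac{g(t)\,d\rho(t)}{\sigma(t)/(1+\gamma^{-1}\Theta^\sigma(z))-\alpha t-\kappa^2\Theta^1(z)-z},\qquad z\in\C^+ .
\end{equation}
By Lemma \ref{lem:free}, the cases $g=1$ and $g=\sigma$ determine two Stieltjes transforms $\Theta^1,\Theta^\sigma$, and there is a bounded random pair $(l,t)$ with $\Theta^g(z)=\E[g(t)/(l-z)]$ for all continuous $g$. Let $l'$ be an independent copy of $l$, and let $f(l)$ be the positive root of
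\begin{equation}\label{eq:f}
1/f-b(f-d)=l .
\end{equation}
For the entries, let $w\sim\mu$ and $\zeta\sim\mathcal N(0,1)$ be independent. Write $\clip_K$ for the projection of $\R$ onto $[-K,K]$ and $\soft(u)=u-\clip_\lambda(u)$, and put
$$\chi=\alpha'w+\kappa'\zeta,\qquad\theta=\soft(\chi)/b'.$$
The seven parameters are fixed by matching the two models:
\begin{equation}\label{eq:system}
\begin{gathered}
\E f(l)=d,\qquad \E[tf(l)]=\E[w\theta]=r,\qquad \E(f(l)-d)^2=\E\theta^2=r^2+x^2+y^2,\\
\E\frac1{1+bf(l)f(l')}=\PP(\theta\ne0)=\beta .
\end{gathered}
\end{equation}

\begin{theo}\label{th:exist}
For all $\gamma,\lambda>0$ and all $\mu,\sigma$ as above, System \eqref{eq:system} has a solution with $x,y,b,b'>0$.
\end{theo}

The main result is the following.

\begin{theo}\label{th:main}
Assume $(H_1)$--$(H_4)$. The solution in Theorem \ref{th:exist} is unique, and it describes $\hO$ as follows.
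\begin{itemize}
\item[(a)] There are symmetric random matrices $Z$, asymptotically standard semicircular and free from $(W,S)$ in the sense of Lemma \ref{lem:spec}, such that $T=S-\alpha W-\kappa Z$ satisfies
$$\|\hO-f(T)\|_1\to0,\qquad\|\hO^{-1}-f(T)^{-1}\|_2\to0 .$$
\item[(b)] The empirical distribution of $([W],[\hO],[\hV])$ converges weakly to the law of $(w,\theta,\clip_\lambda\chi)$.
\end{itemize}
\end{theo}

The function $f$ is the one produced by a quadratic penalty. So the $\ell_1$ penalty acts on the spectrum like a quadratic one, after adding to $S$ a signal $-\alpha W$ and a noise $-\kappa Z$. The theorem includes the singular case $p<N$, and the limits do not depend on the law of the entries of $X$.

We prove no rates. The convergence of $\hO$ itself is in trace norm, while that of $\hO^{-1}$ is in Frobenius norm. Population matrices with off-diagonal entries of order one, such as band matrices, are outside the model.

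\subsection{Estimated vs.\ Population Eigenvectors}

Let $(\omega_i,u_i)$ be the eigenvalues and eigenvectors of $\hO$, and $(\tau_j,v_j)$ those of $\Sigma$.

\begin{theo}\label{th:vec}
Under $(H_1)$--$(H_4)$, the measure $N^{-1}\sum_{i,j}|u_i^*v_j|^2\delta_{(\omega_i,\tau_j)}$ converges weakly to the law of $(f(l),\sigma(t))$. The Frobenius loss and Stein's loss satisfy
\begin{align*}
\|\hO^{-1}-\Sigma\|_2^2&\to\mathcal R_F:=\E\big(1/f(l)-\sigma(t)\big)^2,\\
\tr(\Sigma\hO)-N^{-1}\log\det(\Sigma\hO)-1&\to\mathcal R_S:=\E\big[\sigma(t)f(l)-\log(\sigma(t)f(l))-1\big].
\end{align*}
\end{theo}

Thus Equation \eqref{eq:theta} does for the graphical lasso what Theorem \ref{th:LP} does for $S$, and it reduces to that theorem when $\alpha=\kappa=0$. The two families of estimators can now be compared. Let $\mathcal R_F^{\rm LP}$ and $\mathcal R_S^{\rm LP}$ be the infima of the limiting losses over continuous functions of $S$. These are the losses of optimal nonlinear shrinkage, and they do not depend on $\mu$.

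\begin{theo}\label{th:compare}
Assume $(H_1)$--$(H_4)$.
\begin{itemize}
\item[(a)] If $\mu$ is Gaussian, then $\alpha=0$ and $\mathcal R_F\ge\mathcal R_F^{\rm LP}+(b'x)^2>\mathcal R_F^{\rm LP}$ for every $\lambda$.
\item[(b)] In the graphical model $\mathcal R_S^{\rm LP}>0$, whereas $\inf_\lambda\mathcal R_S\to0$ as the edge density tends to zero.
\end{itemize}
\end{theo}

Part (b) is in the spirit of \cite{RBLZ}. Between these two extremes, System \eqref{eq:system} decides which method is better.

\subsection{Edge Selection and Bias Correction}

Let $\hat\beta$ be the proportion of nonzero off-diagonal entries of $\hO$. Define $\hat b$, $\hat b'$ and $\widehat T$ by
$$\frac1{N^2}\sum_{i,j}\frac1{1+\hat b\,\omega_i\omega_j}=\hat\beta,\qquad\hat b'=\frac{\hat b\hat\beta}{1-\hat\beta},\qquad\widehat T=\hO^{-1}-\hat b\big(\hO-(\tr\hO)I\big).$$
These quantities depend only on the data.

\begin{theo}\label{th:edges}
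Under $(H_1)$--$(H_4)$, $(\hat\beta,\hat b,\hat b')\to(\beta,b,b')$, and the following hold.
\begin{itemize}
\item[(a)] For every Borel set $E$, $\Av\mathbf 1\{[W]\in E,\ [\hO]\ne0\}\to\PP(w\in E,\ |\chi|>\lambda)$. In the graphical model, the proportion of selected edges that are false tends to $\mu(\{0\})\PP(\kappa'|\zeta|>\lambda)/\beta$.
\item[(b)] The empirical distribution of $\big([W],[\hat b'\hO+\hO^{-1}-S]\big)$ converges weakly to the law of $(w,\alpha'w+\kappa'\zeta)$.
\item[(c)] For $z\in\C^+$, put $n(z)=\tr[S(\widehat T-z)^{-1}]$. Both $\tr[\Sigma(\widehat T-z)^{-1}]$ and $n(z)/(1-\gamma^{-1}n(z))$ converge to $\Theta^\sigma(z)$.
\end{itemize}
\end{theo}

By (b), one scalar correction turns the entries of $\hO$ into a linear signal plus Gaussian noise. Part (c) corrects the eigenvalues. The matrix $\widehat T$ has the same eigenvectors as $\hO$, and the limiting Frobenius loss of $\phi(\widehat T)$ is $\E(\phi(l)-\sigma(t))^2$. This expression is minimized by
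$$\delta(l)=\E[\sigma(t)\mid l]=\frac{\operatorname{Im}\Theta^\sigma(l+i0)}{\operatorname{Im}\Theta^1(l+i0)} .$$
This is the Ledoit--P\'ech\'e correction for the eigenvectors of the graphical lasso. By (c), both Stieltjes transforms can be estimated on $\C^+$ without knowing $\mu$ or $\sigma$.

\paragraph{}
The proof builds an approximate solution of \eqref{eq:KKT} by an iteration, a strategy taken from \cite{BM}. The iteration is modelled on orthogonal and vector approximate message passing \cite{MaPing,RSF}, which is used in a similar way in \cite{GAK}; for matrix recovery and denoising, see \cite{TARM,HCMZY}. We analyze it with graph matrices \cite{AMP}, as Jones and Pesenti \cite{JP} do for vector iterations. The key observation is that graph matrices split into two orthogonal families. One behaves like free noise under matrix products, and the other like independent Gaussian noise under entrywise products. Each nonlinear step sends one family to the other.

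Section \ref{sec:exist} proves Theorem \ref{th:exist}. Sections \ref{sec:approx} and \ref{sec:ident} prove Theorem \ref{th:main}, and Section \ref{sec:rest} proves the three remaining theorems.

\section{Proof of Theorem \ref{th:exist}}\label{sec:exist}

Let $\bw,\bz,\mathbf p$ be free, with $\bw,\bz$ standard semicircular and $\mathbf p$ distributed as the limiting spectrum of $XX^*/p$. We keep the notation $\tr$, $\ip\cdot\cdot$, $\|\cdot\|_2$ in the tracial von Neumann algebra $\mathcal M$ that they generate. Put $\bs=\sigma(\bw)^{1/2}\mathbf p\,\sigma(\bw)^{1/2}$ and $\bt=\bs-\alpha\bw-\kappa\bz$. By Voiculescu's theorem \cite{Voi}, $(\bw,\bz,\mathbf p)$ is the limit in moments of two GOE matrices and a Wishart matrix, all independent.

\begin{lemme}\label{lem:free}
Define the law of $(l,t)$ by $\E[\phi(l)g(t)]=\tr[\phi(\bt)g(\bw)]$. Then $\Theta^g(z)=\E[g(t)/(l-z)]$ is the only solution of \eqref{eq:theta} for which $\Theta^1,\Theta^\sigma$ are Stieltjes transforms of finite measures. For $\phi$ of class $C^1$,
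\begin{equation}\label{eq:stein}
\tr[\bz\,\phi(\bt)]=-\kappa\,\E\frac{\phi(l)-\phi(l')}{l-l'} .
\end{equation}
\end{lemme}

\paragraph{Proof of Lemma \ref{lem:free}}
For $\kappa=0$, Equation \eqref{eq:theta} is the theorem of Rubio and Mestre \cite{RM} on a sample covariance matrix plus a deterministic matrix, applied with Gaussian entries. By subordination \cite{Biane}, the conditional expectation of $(\bt-z)^{-1}$ given $(\bw,\bs)$ is $(\bs-\alpha\bw-z-\kappa^2\Theta^1(z))^{-1}$. This gives \eqref{eq:theta} for all $\kappa$. For large $\operatorname{Im}z$, the equations for $(\Theta^1,\Theta^\sigma)$ define a contraction near $0$, and uniqueness follows by analyticity. Finally, \eqref{eq:stein} is the integration by parts formula for a free semicircular variable. $\square$

\paragraph{}
By \eqref{eq:f}, the difference quotient of $f$ is $-f(l)f(l')/(1+bf(l)f(l'))$. Also $\E[\zeta\theta]=\kappa'\PP(\theta\neq0)/b'$. Hence the second line of \eqref{eq:system} is equivalent to
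\begin{equation}\label{eq:xy}
\ip\bz{f(\bt)}=x,\qquad\E[\zeta\theta]=y .
\end{equation}

We obtain the system as the optimality condition of a convex problem. For positive $B\in L^2(\mathcal M)$ and any square integrable function $\theta$ of $(w,\zeta)$, write the orthogonal decompositions
$$B=d+r\bw+x\bz+B^\perp,\qquad\theta=r'w+y\zeta+\theta^\perp .$$
The problem is to
\begin{equation}\label{eq:prog}
\text{minimize}\quad\ip\bs B-\tr\log B+\lambda\E|\theta|\quad\text{subject to}\quad r=r',\quad\|B^\perp\|_2\le y,\quad\|\theta^\perp\|_2\le x .
\end{equation}

\begin{lemme}\label{lem:min}
Problem \eqref{eq:prog} has a minimizer.
\end{lemme}

\paragraph{Proof of Lemma \ref{lem:min}}
The function $-\tr\log B$ is the supremum of $1+\tr\log P-\ip PB$ over positive invertible $P\in\mathcal M$. So the objective is convex and weakly lower semicontinuous. The feasible set is closed and convex and contains $(1,0)$. It remains to show that sublevel sets are bounded.

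Suppose that $R=\|B\|_2+\|\theta\|_2\to\infty$ in a sublevel set. Then $\ip\bs B+\lambda\E|\theta|=O(\log R)$. Hence $\theta/R\to0$ weakly in $L^2$, so $r$, $y$ and $\|B^\perp\|_2$ are $o(R)$. Since $\ip\bs B=d\tr\bs+o(R)$, we get $d=o(R)$. The distance from $x\bz$ to the positive cone is $|x|/\sqrt2$, so $x=o(R)$ and then $\|\theta^\perp\|_2=o(R)$. This contradicts the definition of $R$. $\square$

\paragraph{}
Let $(B,\theta)$ be a minimizer. If $-P$ is a subgradient of $-\tr\log$ at $B$, then $P=B^{-1}$. Indeed, perturbing $B$ into $(1+\epsilon A)B(1+\epsilon A)^*$ with $A\in\mathcal M$, and using the multiplicativity of the Fuglede--Kadison determinant, gives $BP=1$.

The pair $(1+\bz/4,\zeta)$ satisfies both inequalities strictly, and $r'$ can be varied freely. So there are Lagrange multipliers $u\in\R$ and $\nu_1,\nu_2\ge0$ such that
\begin{equation}\label{eq:mult}
\begin{aligned}
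V&:=B^{-1}-\bs=u\bw-\nu_2\bz+V^\perp,&V^\perp&\in\nu_1\,\partial\|\cdot\|_2(B^\perp),\\
v&:=uw+\nu_1\zeta-v^\perp\in\lambda\,\partial|\cdot|(\theta),&v^\perp&\in\nu_2\,\partial\|\cdot\|_2(\theta^\perp).
\end{aligned}
\end{equation}
The subdifferentials of the norms are taken in the orthogonal complements. Moreover $\nu_1(\|B^\perp\|_2-y)=\nu_2(\|\theta^\perp\|_2-x)=0$.

We cannot have $B^\perp=V^\perp=0$, because $\bs=B^{-1}-V$ would then belong to the algebra generated by $\bw$ and $\bz$. We use this to exclude degenerate solutions.

\emph{First, $\nu_2>0$.} Otherwise $v^\perp=0$, and $\nu_1=0$ because $v$ is bounded. Then $V^\perp=0$ and $B=(\bs+u\bw)^{-1}$, so $x=0$ and $\theta=rw+y\zeta$. If $y>0$, then $v=\lambda\operatorname{sign}\theta$ and $\nu_1=\E[v\zeta]>0$. Hence $y=0$ and $B^\perp=0$, which is impossible.

\emph{Next, $x>0$.} Let a bar denote the automorphism that sends $\bz$ to $-\bz$ and fixes $\bw,\mathbf p$. If $x=0$, monotonicity of the subdifferential of the norm gives
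$$\ip{B-\bar B}{B^{-1}-\bar B^{-1}}=\ip{B^\perp-\bar B^\perp}{V^\perp-\bar V^\perp}\ge0 .$$
By convexity of $-\tr\log$, the left side is nonpositive, and it vanishes only if $-B^{-1}$ is also a subgradient at $\bar B$. Thus $B=\bar B$ and $V=\bar V$, which contradicts $\nu_2>0$.

\emph{Finally, $\nu_1>0$ and $y>0$.} We now have $\|\theta^\perp\|_2=x$ and $v^\perp=b'\theta^\perp$, with $b'=\nu_2/x$. So
$$\chi:=v+b'\theta=(u+b'r)w+(\nu_1+b'y)\zeta,\qquad v=\clip_\lambda\chi,\qquad b'\theta=\soft\chi .$$
The coefficient of $\zeta$ is positive, since otherwise $B^\perp=V^\perp=0$. Therefore $\nu_1=\E[v\zeta]$ and $y=\E[\theta\zeta]$ are positive.

It follows that $\|B^\perp\|_2=y$ and $V^\perp=bB^\perp$, with $b=\nu_1/y$. Put $\alpha=br-u$. Then $\chi=\alpha'w+\kappa'\zeta$, and the first line of \eqref{eq:mult} becomes $B^{-1}-b(B-d)=\bt$, that is, $B=f(\bt)$. The decompositions of $B$ and $\theta$ now give the first line of \eqref{eq:system} and \eqref{eq:xy}. $\square$

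\section{Proof of Theorem \ref{th:main}: an Approximate Solution}\label{sec:approx}

Let $I_1$ index the $N$ variables and $I_2$ the $p$ samples, and put $\gamma_1=1$, $\gamma_2=\gamma$. To each unordered pair $\{i,j\}\subset I_1\sqcup I_2$ attach an independent standard Gaussian vector $\xi_{ij}=(\xi^1_{ij},\xi^2_{ij})$. We realize the off-diagonal entries as $\sqrt NW_{ij}=\psi_W(\xi^1_{ij})$, with $\psi_W$ odd, and we take $X_{ik}=\psi_X(\xi^1_{ik})$. Let $Z_0$ have zero diagonal and $[Z_0]=(\xi^2_{ij})$.

We use the Bai--Yin theorems \cite[Chapter 5]{BS}: for centered i.i.d.\ entries of variance $v^2$ and finite fourth moment, the norm divided by $\sqrt N$ tends to $2v$ in the symmetric case and to $v(1+\sqrt\gamma)$ in the $N\times p$ case. In particular, we may cap the eigenvalues of $XX^*/p$ at a large constant in the definition of $S$. This changes $S$ only on an event of vanishing probability, and makes $\|S\|$ bounded.

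For a sequence of random matrices put $\|A\|_*^2=\limsup_N\E\|A\|_2^2$, and write $A\simeq B$ if $\|A-B\|_*=0$. If $A,B$ are symmetric with eigenpairs $(a_i,e_i)$ and $(b_j,e_j')$, then
\begin{equation}\label{eq:lip}
\ip{\phi(A)-\phi(B)}{\psi(A)-\psi(B)}=\frac1N\sum_{i,j}|e_i^*e'_j|^2\big(\phi(a_i)-\phi(b_j)\big)\big(\psi(a_i)-\psi(b_j)\big).
\end{equation}
So Lipschitz functions of matrices are Lipschitz for $\|\cdot\|_2$. By symmetric dilation, the capped version of $XX^*/p$ is a Lipschitz function of $X/\sqrt p$.

\subsection{Networks}

A \emph{network} $g$ is a finite simple graph with two distinct terminals, an input and an output, such that every vertex lies on a simple path between them. Each vertex has type $1$ or $2$. Each edge $e$ carries a nonconstant element $H_e$ of the orthonormal Hermite basis on $\R^2$. If $g$ has $k$ interior vertices, set
$$M_g(i,j)=N^{-(k+1)/2}\sum_\pi\prod_{e=\{u,v\}}H_e(\xi_{\pi(u)\pi(v)}),$$
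where $\pi$ runs over the injective, type-preserving maps of the vertices that send the terminals to $i$ and $j$. In particular $M_g(i,i)=0$.

We identify isomorphic networks. For $g\ne h$, the entries $M_g(i,j)$ and $M_h(i,j)$ are orthogonal. For $i\neq j$, $N\E M_g(i,j)^2$ tends to $s_g=|\mathrm{Aut}\,g|\prod_{v\text{ interior}}\gamma_{{\rm type}(v)}$. Exchanging the terminals gives a network $g^*$, with $M_{g^*}=M_g^*$.

Call $g$ \emph{composite} if some interior vertex separates the terminals, and \emph{prime} otherwise. Write $gh$ for the network obtained by gluing the output of $g$ to the input of $h$. Three facts follow from the definition.
\begin{itemize}
\item Every network factors uniquely into primes, by cutting at the separating vertices.
\item Removing one terminal leaves a connected graph.
\item A composite network has a connected interior and no edge between its terminals.
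\end{itemize}
We set $M_\emptyset=I$ for the empty product. The next bound is standard for graph matrices \cite{AMP}.

\begin{lemme}\label{lem:mom}
For every network $g$ and integer $q\ge1$, $\E\tr(M_gM_g^*)^q=O(1)$.
\end{lemme}

\paragraph{Proof of Lemma \ref{lem:mom}}
Expand the trace over chains of $2q$ embedded copies of $g$. In a term with nonzero expectation, every edge that occurs, and hence every index, belongs to at least two copies. In a copy other than the first and the last, follow a path from the terminal shared with the preceding copy to the other terminal. The last index on this path that occurs in an earlier copy also occurs in a later one: either it is the final terminal, or the next edge must be repeated later. Thus, if the index $i$ occurs in $n_i$ copies, $\sum(n_i-2)\ge2q-2$. Since $\sum n_i=2q(k+2)$, there are at most $q(k+1)+1$ distinct indices. The normalization is $N^{-q(k+1)-1}$. $\square$

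\begin{lemme}\label{lem:prod}
(a) Let $g$ be prime, with output of type $a$, and let $h=h_1\cdots h_n$ be factored into primes, with input of type $a$. Then
$$M_gM_h\simeq M_{gh}+\gamma_as_g\mathbf 1\{h_1=g^*\}M_{h_2\cdots h_n}.$$
(b) Fix $i\ne j$ in $I_1$. The vector $\xi_{ij}$ and the variables $\zeta_g=(N/s_g)^{1/2}M_g(i,j)$, for $g$ composite, converge in moments to independent standard Gaussians. Consider a nonconstant Hermite basis polynomial in these variables, other than a single $\zeta_g$. Up to an error that vanishes in $L^2$, it is a constant multiple of $\sqrt NM_h(i,j)$ for a prime $h$.
\end{lemme}

\paragraph{Proof of Lemma \ref{lem:prod}}
(a) Let $c$ be the glued vertex. Expand $\sqrt N(M_gM_h)(i,j)$, first for $i\ne j$, according to which other vertices of $g$ and $h$ receive the same index. Call these vertices \emph{shared}, and let $m$ be their number. On each common edge, expand the product of the two labels in the Hermite basis. The constant term is $1$ if the labels agree and $0$ otherwise, and we regard it as deleting the edge. In a resulting term, let $D$ be the set of summed vertices that have become isolated.

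Each vertex of $D$ contributes a factor $O(N)$. The sum over the remaining $n'$ summed vertices has $L^2$ norm $O(N^{n'/2})$, because summands with different sets of indices are orthogonal. The term therefore has $L^2$ norm
\begin{equation}\label{eq:count}
O\big(N^{(|D|-m)/2}\big).
\end{equation}
Every vertex of $D$, and every neighbour of such a vertex in $g$ or $h$, is shared or equal to $c$. So $|D|-m=\mathbf 1\{c\in D\}-|D'|$, where $D'$ is the set of shared vertices outside $D$. Only two cases can contribute.

Suppose $D'=\emptyset$. Then $D$ is closed under adjacency in $g$ if $c\in D$, and in $g-c$ otherwise. Both graphs are connected and contain the input of $g$, which is not summed. Hence $D=\emptyset$ and $m=0$. This term gives $M_{gh}$.

Suppose $c\in D$ and $D'=\{v\}$. Every path in $g$ from $c$ to the input meets $v$. As $g$ is prime, $v$ is the input. By connectedness, $D$ consists of all the other vertices of $g$. The edges of $h$ that meet $D$ are those of $g$, with the same labels, and $v$ separates $D$ from the rest of $h$. Thus $h_1=g^*$. There are $|\mathrm{Aut}\,g|$ such matchings, and summing over $D$ gives the coefficient $\gamma_as_g+o(1)$.

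For $i=j$, \eqref{eq:count} holds with $m$ the number of shared interior vertices. Diagonal terms matter in $\|\cdot\|_*$ only if $|D|=m+1$. By connectedness this forces $h=g^*$, and gives $\gamma_as_gI$.

(b) Let $h$ be obtained by joining composite networks $h_1,\dots,h_n$ in parallel, that is, by identifying their inputs and their outputs. Let $g$ be composite, and write $m_g=\sqrt NM_g(i,j)$. In the expansion of $m_gm_h$ the estimate \eqref{eq:count} applies again, and a term survives only if all shared interior vertices become isolated. Since interiors are connected, either nothing is shared or $g$ is matched with one $h_a=g$. Hence
$$m_gm_h=m_{g\parallel h}+s_g\sum_{a:\,h_a=g}m_{h\setminus h_a}+o(1),$$
where $\parallel$ denotes the parallel join and an empty join is read as $1$. The error is a Gaussian polynomial of bounded degree, so it vanishes in every $L^q$ by hypercontractivity.

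This is the Hermite recursion. So Hermite polynomials in the $\zeta_g$ are asymptotically multiples of parallel joins. Multiplying by a Hermite polynomial of $\xi_{ij}$ adds an edge between the terminals. All these variables are centered, which identifies the limiting moments. Finally, a single edge is prime, and so is a parallel join of at least two pieces. $\square$

\subsection{Spectral and entrywise functions}

Let $\cP$ (resp.\ $\cC$) be the space of sequences of symmetric $N\times N$ matrices that are $\|\cdot\|_*$-limits of finite linear combinations, with coefficients independent of $N$, of the $M_g$ with $g$ prime (resp.\ composite). On $\R I+\cP+\cC$ the limit $\ip AB_*=\lim\E\ip AB$ exists, and the three summands are orthogonal. Elements of $\cP+\cC$ have a diagonal $\simeq0$. Expanding $\psi_W$ in Hermite polynomials shows that $W\in\cP$. Likewise $Z_0\in\cP$, and $X/\sqrt N$ is a limit of combinations of single edges.

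\begin{lemme}\label{lem:spec}
Let $Z\in\cP$ satisfy $\|Z\|_*=1$ and $\ip ZW_*=0$. Let $A$ be built from $W,Z,S$ by finitely many linear combinations, bounded continuous functions of symmetric matrices, and products of matrices of bounded norm. Let $\mathbf a$ be built in the same way from $\bw,\bz,\bs$. Then $\tr A\to\tr\mathbf a$ and $\|A\|_*=\|\mathbf a\|_2$. If $A$ is symmetric,
$$A-(\tr\mathbf a)I-\ip{\mathbf a}\bw W-\ip{\mathbf a}\bz Z\in\cC .$$
Moreover, every $Y\in\cP$ satisfies $Y\simeq\clip_{2\|Y\|_*}(Y)$.
\end{lemme}

\paragraph{Proof of Lemma \ref{lem:spec}}
By \eqref{eq:lip} and uniform approximation on compact sets, these operations, and those that define $S$, are continuous for $\|\cdot\|_*$. So we may replace $W$, $Z$ and $X/\sqrt N$ by finite combinations of primes with the same limiting inner products.

Consider first a word in $W$, $Z$ and $XX^*/p$. Apply Lemma \ref{lem:prod}(a) from right to left. The errors stay negligible under multiplication, by Lemma \ref{lem:mom} and H\"older's inequality. The rule is bilinear: each new letter is either glued in front of the previous ones, or cancels the first of them, with a coefficient given by their inner product. The word is thus equivalent to a sum of a multiple of $I$, multiples of $W$ and $Z$, and composite networks.

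The first three coefficients depend only on the inner products of the letters. They are therefore the same as for independent Gaussian matrices, which are a special case. Voiculescu's theorem now gives all the claims on $A$ for polynomials. It also shows that the singular values of a polynomial converge in moments to a compactly supported law.

By induction, $A$ and $\mathbf a$ are limits of the same sequence of polynomials. For a function $\phi(A)$, first replace $A$ by a symmetric polynomial, and then approximate $\phi$ by a polynomial on an interval containing the limiting spectrum. For a product, write $AB-PQ=A(B-Q)+(A-P)Q$ and choose the polynomial $Q$ first. The part of $Q$ beyond its limiting norm vanishes in all normalized Schatten norms, so the last term is small when $P$ is close to $A$.

The same argument shows that $Y\in\cP$ corresponds to a semicircular variable of variance $\|Y\|_*^2$. This gives the last claim. $\square$

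\paragraph{}
We write $\phi[A]$ or $\phi[A,B]$ for the matrix with zero diagonal whose array is $\phi([A])$ or $\phi([A],[B])$.

\begin{lemme}\label{lem:entry}
Let $Z'\in\cC$ satisfy $\|Z'\|_*=1$. The empirical distribution of $([W],[Z'])$ converges to the law of $(w,\zeta)$. If $\phi$ is Lipschitz and $\E\phi(w,\zeta)=0$, then $A=\phi[W,Z']$ satisfies
$$A-\E[\zeta\phi]\,Z'\in\cP,\qquad\ip AW_*=\E[w\phi],\qquad\|A\|_*^2=\E\phi^2 .$$
\end{lemme}

\paragraph{Proof of Lemma \ref{lem:entry}}
Since $\phi$ is Lipschitz, we may assume that $\psi_W$ is a polynomial and that $Z'$ is a finite combination. An entry of $[A]$ is then a continuous function of polynomial growth of $\xi^1_{ij}$ and finitely many $\zeta_g$. Expand this function in Hermite polynomials. The constant term is zero. The terms consisting of a single $\zeta_g$ add up to $\E[\zeta\phi]\,[Z']$. By Lemma \ref{lem:prod}(b), all other terms correspond to primes, and the second moments, including that of the truncation error, converge to their Gaussian values. This proves the three identities.

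For any network, $\Av[M_g]$ is $O(1/N)$ in $L^2$, by the orthogonality used in \eqref{eq:count}. So $\Av[A]\to0$ for every centered Lipschitz $\phi$, which gives the convergence of the empirical distribution. $\square$

\subsection{The iteration}

Fix any solution of \eqref{eq:system} with $x,y,b,b'>0$, and let $f_0=f\circ\clip_{\|\bt\|}$. This function is nonincreasing and bounded away from $0$ and $\infty$. Since $f'=-1/(b+f^{-2})$, it is $(b+c_0)^{-1}$-Lipschitz for some $c_0>0$. Starting from $Z_0$, define $Z'_n$ and $Z_{n+1}$ by
\begin{equation}\label{eq:iter}
\begin{aligned}
T_n&=S-\alpha W-\kappa Z_n,&\Omega_n:=f_0(T_n)&=dI+rW+xZ_n+yZ'_n,\\
G_n&=\alpha'W+\kappa'Z'_n,&\soft[G_n]/b'&=rW+xZ_{n+1}+yZ'_n .
\end{aligned}
\end{equation}
Put $V_n=\clip_\lambda[G_n]$. The iteration uses the unknown matrix $W$ and serves only in the proof.

\begin{lemme}\label{lem:iter}
For all $n$ we have $Z_n\in\cP$, $Z'_n\in\cC$, $\|Z_n\|_*=\|Z_n'\|_*=1$, $\ip{Z_n}W_*=0$ and
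\begin{equation}\label{eq:resid}
S+V_n-\Omega_n^{-1}\simeq b'x(Z_n-Z_{n+1}).
\end{equation}
The sequences $(Z_n)$ and $(Z_n')$ are Cauchy for $\|\cdot\|_*$.
\end{lemme}

\paragraph{Proof of Lemma \ref{lem:iter}}
The first claims follow by induction from Lemmas \ref{lem:spec} and \ref{lem:entry}, together with \eqref{eq:system} and \eqref{eq:xy}. Here $\E\theta=0$ because $\mu$ is symmetric. With $u=br-\alpha=\alpha'-b'r$, we have
\begin{align*}
\Omega_n^{-1}&\simeq T_n+b(\Omega_n-dI)=S+uW-b'xZ_n+byZ_n',\\
V_n&\simeq G_n-\soft[G_n]=uW-b'xZ_{n+1}+byZ'_n .
\end{align*}
This gives \eqref{eq:resid}.

Put $e_n=x^2\|Z_{n+1}-Z_n\|_*^2$ and $e'_n=y^2\|Z'_{n+1}-Z'_n\|_*^2$. By \eqref{eq:lip},
$$-\ip{\Omega_{n+1}-\Omega_n}{T_{n+1}-T_n}\ge(b+c_0)\|\Omega_{n+1}-\Omega_n\|_2^2 .$$
Since $\cP\perp\cC$, this becomes $(b+b')e_n\ge(b+c_0)(e_n+e_n')$. The function $\soft/b'$ is nondecreasing and $1/b'$-Lipschitz, so in the same way $(b+b')e'_n\ge b'(e_{n+1}+e'_n)$. Therefore
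$$b'e_{n+1}\le be'_n\le\frac b{b+c_0}\,b'e_n,$$
and both $e_n$ and $e_n'$ decay geometrically. $\square$

\paragraph{}
Letting $n$ grow slowly with $N$ gives limits $Z\in\cP$ and $Z'\in\cC$. Define $T,\Omega,G,V$ from them as in \eqref{eq:iter}. Then
\begin{equation}\label{eq:sol}
\begin{gathered}
\Omega\simeq dI+rW+xZ+yZ'\simeq dI+\soft[G]/b',\\
\Omega^{-1}-S\simeq V\simeq(br-\alpha)W-b'xZ+byZ' .
\end{gathered}
\end{equation}
In particular $\lambda|\Omega|_\ell-\ip V\Omega\to0$. Hence
\begin{equation}\label{eq:value}
\ip S\Omega+\lambda|\Omega|_\ell\to1,\qquad L(\Omega)\to L_*:=1-\E\log f(l).
\end{equation}
For fixed $K$, uniformly over $0\prec B\preceq KI$,
\begin{equation}\label{eq:capped}
L(B)\ge\ip{S+V}B-\tr\log B\ge\ip{\Omega^{-1}}B-\tr\log B-o(1)\ge L_*-o(1).
\end{equation}

\section{Proof of Theorem \ref{th:main}: the Exact Minimizer}\label{sec:ident}

Inequality \eqref{eq:capped} does not yet apply to $\hO$, which might have a few very large eigenvalues. The function $L$ is not strongly convex, and a matrix of small rank can change all the entries. We show that such a matrix cannot be correlated with the entries of $V$.

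Call the model \emph{regular} if $\psi_W$, $\psi_X$ and $\sigma$ are Lipschitz. Then, for fixed $n$, the arrays $[G_n]$ and $[V_n]$ are Lipschitz functions of the underlying Gaussian variables, for the Euclidean norms and uniformly in $N$. By the Bai--Yin theorems, any model has regular approximations on the same probability space, for which the errors in $W$ and $S$ are arbitrarily small in $\|\cdot\|_*$ and, with probability tending to one, in operator norm.

\begin{lemme}\label{lem:RE}
For each $\epsilon>0$ there is $C_\epsilon$, independent of $\mu$, such that for large $N$, with probability at least $1-\epsilon$,
$$|\ip{S-\Sigma}D|\le\epsilon\|D\|_1+C_\epsilon|D|_\ell\qquad\text{for all symmetric }D .$$
If $\epsilon\le h_1/2$, then on this event there is a constant $c=c(\epsilon,\lambda)>0$ with
\begin{equation}\label{eq:coerc}
\ip SB+\lambda|B|_\ell\ge c\tr B\qquad\text{for all }B\succeq0 .
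\end{equation}
In particular $\hO$ exists, $\tr\hO\le1/c$ and $|\hO|_\ell\le1/\lambda$.
\end{lemme}

\paragraph{Proof of Lemma \ref{lem:RE}}
Let $\|A\|_{(\delta)}$ be the supremum of $|\ip AD|$ over symmetric $D$ with $\|D\|_1\le1$ and $|D|_\ell\le\delta$. This seminorm is at most $\|A\|$. By homogeneity, it suffices to show that $\|S-\Sigma\|_{(\delta)}$ is small in probability as $N\to\infty$ and then $\delta\to0$.

By the Bai--Yin theorem we may remove the cap and assume that the entries of $X$ are bounded. Condition on $\Sigma$, and let $X'$ be an independent copy of $X$. The diagonals of $XX^*/p-I$ and $XX'^*/p$ tend to $0$ in expected operator norm. The decoupling inequality \cite[Theorem 3.1.1]{PG} thus gives
$$\E\|S-\Sigma\|_{(\delta)}\le C\,\E\|p^{-1}\Sigma^{1/2}XX'^*\Sigma^{1/2}\|_{(\delta)}+o(1).$$
By symmetrization and contraction, we may replace $X$ on the right by a Gaussian matrix, at the cost of a constant. Given $X'$, the matrix on the right is then Gaussian, with covariance at most $h_2^2\|X'\|^2p^{-2}$ times the identity. So the right side is at most $C\E\|\Gamma\|_{(\delta)}+o(1)$, where $\Gamma$ has i.i.d.\ $\mathcal N(0,1/N)$ entries.

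Split the off-diagonal entries of $\Gamma$ at the level $K/\sqrt N$. The small ones contribute at most $K\delta$. The others, with the diagonal, form a matrix whose expected norm vanishes as $N\to\infty$ and then $K\to\infty$. This proves the first claim.

For $B\succeq0$ it gives $\ip SB+C_\epsilon|B|_\ell\ge h_1\tr B/2$, and both terms on the left are nonnegative. This proves \eqref{eq:coerc}, with $c=\min(1,\lambda/C_\epsilon)h_1/2$. So $L$ is coercive, and the bounds on $\hO$ follow from \eqref{eq:KKT}. $\square$

\begin{lemme}\label{lem:rank}
Let $U$ be a centered array that is a $\Lambda$-Lipschitz function of independent standard Gaussians. Fix a step function $q$ with at most $J\ge1$ jumps, $\delta\in(0,1/2]$ and $R>0$. With probability tending to one,
$$\big|\Av\big(U\,q([D])\big)\big|\le C\Lambda R\sqrt{\delta\log(2J/\delta)}$$
for all $D$ of rank at most $\delta N$ such that $\Av q([D])^2\le R^2$. The constant $C$ is absolute.
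\end{lemme}

\paragraph{Proof of Lemma \ref{lem:rank}}
By Warren's theorem \cite{Warren}, $m$ quadratic polynomials in $k\le m$ real variables have at most $(Cm/k)^k$ sign patterns. Writing $D$ as a product of two matrices, its entries are quadratic in $k=2N\lfloor\delta N\rfloor$ variables, and $q([D])$ is determined by $JN^2$ signs. So there are at most $\exp(C\delta N^2\log(2J/\delta))$ such arrays. For each of them, the average is a centered $(\Lambda R/N)$-Lipschitz function of Gaussian variables. Gaussian concentration and a union bound finish the proof. $\square$

\begin{lemme}\label{lem:value}
$L(\hO)\to L_*$.
\end{lemme}

\paragraph{Proof of Lemma \ref{lem:value}}
The upper bound is \eqref{eq:value}. For the lower bound we work on the event \eqref{eq:coerc}, whose probability is arbitrarily close to one. Constants $C$ may depend on $c$ and $\lambda$.

Assume first that the model is regular, and fix $\eta\in(0,1/2)$. The right side of \eqref{eq:resid} belongs to $\cP$. By the last claim of Lemma \ref{lem:spec}, we can choose $n$ so that it is equivalent to a matrix of \emph{operator norm} at most $\eta$. Hence, for any fixed $K$, uniformly over $0\prec B\preceq KI$ with $\tr B\le1/c$,
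\begin{equation}\label{eq:dual}
\ip{S+V_n}B-\tr\log B\ge L_*-\eta/c-o(1).
\end{equation}
Note that $n$ does not depend on $K$.

Let $\Lambda\ge1$ be a Lipschitz constant for $[V_n]$, and put $\epsilon=\eta^3/\Lambda^2$. Choose $j_0$ with $2^{j_0}\ge1/(\epsilon\eta^2)$, and then $j_1$ with $\epsilon\sum_{j=j_0}^{j_1}1/j>2/c$. If $\delta_j$ is the proportion of eigenvalues of $\hO$ above $2^j$, then $\sum_j2^j\delta_j\le2\tr\hO\le2/c$. So for some $j\in[j_0,j_1]$,
$$\delta_j\le\delta:=\frac{\epsilon}{jK},\qquad K=2^j .$$
Write $\hO=B+D$, with $B=\clip_K(\hO)$. Then $D\succeq0$ has rank at most $\delta N$, and
\begin{equation}\label{eq:split}
\Av[B]^2\le K/c,\qquad\ip S\hO\ge\ip SB,\qquad\tr\log\hO\le\tr\log B+C\eta .
\end{equation}

Put $K'=K/\eta$. For real $a,a'$ one has $|a+\clip_{K'}a'|\le|a+a'|+(|a|-K')_+$. Since $|[V_n]|\le\lambda$ and $(|a|-K')_+\le a^2/K'$, it follows that
\begin{equation}\label{eq:pen}
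\ip{V_n}B+\Av\big([V_n]\clip_{K'}([D])\big)\le\lambda|\hO|_\ell+C\eta .
\end{equation}
Let $q$ be $\clip_{K'}$ rounded toward zero to a multiple of $\eta$. It has at most $J=2K/\eta^2$ jumps, so $\log(2J/\delta)\le Cj$. Also $|q([D])|\le\min(|[\hO]|,K')+|[B]|$, whence $\Av q([D])^2\le CK/\eta$.

The entries of $[V_n]$ have a common mean by exchangeability, and this mean tends to $\E\clip_\lambda\chi=0$. We apply Lemma \ref{lem:rank} to the centered array, for each of the finitely many possible $j$. The average in \eqref{eq:pen} is then at most, in absolute value,
$$\lambda\eta+C\Lambda\sqrt{K/\eta}\,\sqrt{\epsilon/K}+o(1)\le C\eta+o(1).$$
Combining \eqref{eq:dual}, \eqref{eq:split} and \eqref{eq:pen} gives $L(\hO)\ge L_*-C\eta-o(1)$. This proves the lemma for regular models.

For a general model, take a regular one with $\|S-\widetilde S\|\le\eta\le c/2$ with probability tending to one. Let $\widetilde L$ be its objective. Let $\widetilde\Omega$ be its approximate solution, built from a solution of its own system \eqref{eq:system}. By the regular case,
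$$L(\widetilde\Omega)-\eta\tr\widetilde\Omega\le\widetilde L(\widetilde\Omega)\le\widetilde L(\hO)+o(1)\le L(\hO)+\eta/c+o(1).$$
By \eqref{eq:coerc}, the left side is at least $\frac c2\tr\widetilde\Omega-\log\tr\widetilde\Omega$. So $\tr\widetilde\Omega$ is bounded independently of $\eta$. As $\|\widetilde\Omega\|$ is bounded in $N$, \eqref{eq:capped} gives $L(\widetilde\Omega)\ge L_*-o(1)$. We conclude by letting $\eta\to0$. $\square$

\paragraph{}
Call a matrix \emph{spectrally small} if it is the sum of a matrix of rank $o(N)$ and a matrix that tends to $0$ in $\|\cdot\|_2$.

\begin{lemme}\label{lem:unc}
Let $D$ be spectrally small, and let $\phi\ge0$ be bounded, Lipschitz and not identically zero. If $\Av\big(\phi([G])\min(|[D]|,1)\big)\to0$, then $\Av\min(|[D]|,1)\to0$.
\end{lemme}

\paragraph{Proof of Lemma \ref{lem:unc}}
We may assume that $D$ has rank $o(N)$. Approximate $G$ by $G_n$, and then run the same $n$ steps with regular approximations of $W$ and $S$. This shows that $\phi([G])-\E\phi(\chi)$ is arbitrarily close in mean square to centered arrays that are Lipschitz uniformly in $N$. By Lemma \ref{lem:rank} with $\delta\to0$, for every $a>0$,
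$$\Av\Big(\big(\phi([G])-\E\phi(\chi)\big)\mathbf 1\{|[D]|>a\}\Big)\to0 .$$
Since $\kappa'>0$, we have $\E\phi(\chi)>0$. The hypothesis then gives $\Av\mathbf 1\{|[D]|>a\}\to0$. $\square$

\paragraph{}
We can now prove Theorem \ref{th:main}. With $Q=\Omega^{1/2}\hO^{-1}\Omega^{1/2}$, Equation \eqref{eq:KKT} gives
\begin{equation}\label{eq:breg}
L(\Omega)-L(\hO)=\tr(Q-\log Q-I)+\Av\big(\lambda|[\Omega]|-[\hV][\Omega]\big).
\end{equation}
Both terms are nonnegative, so both tend to zero by \eqref{eq:value} and Lemma \ref{lem:value}. Thus the spectral distribution of $Q$ tends to the point mass at $1$. As $\Omega$ and $\Omega^{-1}$ are bounded, $D=\hO-\Omega$ and $\hO^{-1}-\Omega^{-1}$ are spectrally small. By \eqref{eq:sol}, so is $\hV-V$.

The second term of \eqref{eq:breg} equals $\Av\big(|\soft([G])|\,|[\hV-V]|\big)/b'+o(1)$. We apply Lemma \ref{lem:unc} with $\phi=\min(|\soft|,1)$. Since $[\hV]$ and $[V]$ are bounded, it gives
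\begin{equation}\label{eq:Vconv}
\|\hV-V\|_2\to0,\qquad\text{hence}\qquad\|\hO^{-1}-\Omega^{-1}\|_2\to0 .
\end{equation}
Next consider the entries where $|[G]|\le\lambda/2$. There $[\Omega]$ is negligible by \eqref{eq:sol}, and $[\hO]\ne0$ forces $|[\hV-V]|\ge\lambda/2$. So Lemma \ref{lem:unc} with $\phi(u)=(\lambda/2-|u|)_+$ gives $\Av\min(|[D]|,1)\to0$. Together with \eqref{eq:sol}, \eqref{eq:Vconv} and Lemma \ref{lem:entry}, this proves part (b).

For part (a), note that $D\succeq-\|\Omega\|I$ and that $D$ is spectrally small. Its negative part therefore satisfies $\|D_-\|_1\to0$, and $\ip SD\ge-o(1)$. Moreover
$$\big|\,|\hO|_\ell-|\Omega|_\ell-|D|_\ell\,\big|\le2\Av\min(|[\Omega]|,|[D]|)\to0,$$
because $\Av[\Omega]^2$ is bounded. Subtracting \eqref{eq:value} from \eqref{eq:KKT} gives $\ip SD+\lambda|D|_\ell\to0$. Hence both terms tend to zero. Lemma \ref{lem:RE} with $\epsilon\le h_1/2$ now yields
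$$h_1\|D\|_1\le\ip\Sigma D+o(1)\le\tfrac12h_1\|D\|_1+o(1),$$
so $\|D\|_1\to0$. The functions $f$ and $1/f$ are Lipschitz, and $T\simeq\clip_{\|\bt\|}(T)$ by Lemma \ref{lem:spec}. So $f(T)\simeq\Omega$ and $f(T)^{-1}\simeq\Omega^{-1}$. This proves part (a).

Finally, the argument applies to every solution of \eqref{eq:system} with $x,y,b,b'>0$. Two solutions give matrices $\Omega$ and $V$ that approximate the same $\hO$ and $\hV$. By boundedness they are equivalent for $\|\cdot\|_*$. The orthogonal decompositions \eqref{eq:sol} then determine $d$, $r$, $x$, $y$, $br-\alpha$, $b'x$ and $by$. So the solution is unique. $\square$

\section{Proofs of Theorems \ref{th:vec}, \ref{th:compare} and \ref{th:edges}}\label{sec:rest}

\subsection{Proof of Theorem \ref{th:vec}}
By \eqref{eq:Vconv} and \eqref{eq:lip}, $\|\phi(\hO)-\phi(\Omega)\|_2\to0$ for Lipschitz $\phi$ with compact support in $(0,\infty)$. Lemmas \ref{lem:spec} and \ref{lem:free} then give $\tr[\phi(\hO)g(\Sigma)]\to\E[\phi(f(l))g(\sigma(t))]$ for continuous $g$. This is the first claim. The Frobenius loss converges by \eqref{eq:Vconv}. For Stein's loss, use $\|\hO-\Omega\|_1\to0$ and $\tr\log\hO=1-L(\hO)\to\E\log f(l)$. $\square$

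\subsection{Proof of Theorem \ref{th:compare}}
(a) Gaussian integration by parts gives $r=\E[w\theta]=\alpha'\beta/b'=\alpha'/(b+b')$, so $\alpha=0$. The operator $1/f(\bt)$ then belongs to the algebra of $(\bs,\bz)$. By freeness, its conditional expectation given $(\bs,\bw)$ is a function of $\bs$ alone. By \eqref{eq:f} and \eqref{eq:xy}, its inner product with $\bz$ is $-\kappa+bx=-b'x$. Since $\bz$ is a unit vector orthogonal to the algebra of $(\bs,\bw)$, Pythagoras' theorem gives the inequality.

(b) The best Stein loss among functions of $\bs$ is $\tr\log\E[\sigma(\bw)\mid\bs]-\tr\log\sigma(\bw)$. It is positive by Jensen's inequality, because $\sigma(\bw)$ does not commute with $\bs$.

Fix $\epsilon<\min(1,h_1)/2$ and take $\lambda=C_\epsilon$. On the event of Lemma \ref{lem:RE}, $D=\hO-\Sigma^{-1}$ satisfies $\|D\|_1\le3/h_1$. The inequality $L(\hO)\le L(\Sigma^{-1})$ bounds Stein's loss by
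$$\ip{\Sigma-S}D+\lambda\big(|\Sigma^{-1}|_\ell-|\hO|_\ell\big)\le3\epsilon/h_1+2\lambda|\Sigma^{-1}|_\ell .$$
The limit of the loss is deterministic, so $\mathcal R_S\le3\epsilon/h_1+2C_\epsilon s\,\E|w|$. It remains to note that $\E|w|\le(1-\mu(\{0\}))^{1/2}$. $\square$

\subsection{Proof of Theorem \ref{th:edges}}
By \eqref{eq:KKT}, an entry of $[\hO]$ is nonzero exactly when $|b'[\hO]+[\hV]|>\lambda$. The law of $\chi$ has no atoms. So Theorem \ref{th:main}(b) gives part (a) with $\mathbf 1_E$ replaced by a bounded continuous function. Approximation in $L^1(\mu)$ and the law of large numbers extend it to $\mathbf 1_E$. In particular $\hat\beta\to\beta\in(0,1)$.

By Theorem \ref{th:vec}, the function $u\mapsto N^{-2}\sum_{i,j}(1+u\omega_i\omega_j)^{-1}$ converges pointwise to a strictly decreasing function. By \eqref{eq:system}, the limit equals $\beta$ at $u=b$. Hence $\hat b\to b$ and $\hat b'\to b'$, and part (b) follows from Theorem \ref{th:main}(b).

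By Theorem \ref{th:main}(a) and \eqref{eq:f}, $\|\widehat T-T\|_1\to0$. So $\tr[\Sigma(\widehat T-z)^{-1}]\to\Theta^\sigma(z)$, and
$$n(z)\to\tr\big[\bs(\bt-z)^{-1}\big]=1+z\Theta^1+\alpha\Theta^{\rm id}+\kappa^2(\Theta^1)^2,$$
where we used $\bs=\bt+\alpha\bw+\kappa\bz$ and \eqref{eq:stein}. Taking for $g$ the denominator in \eqref{eq:theta} shows that the right side equals $\Theta^\sigma/(1+\gamma^{-1}\Theta^\sigma)$. Solving for $\Theta^\sigma$ gives part (c). $\square$

\end{document}
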